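\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{prop}{\bfseries Proposition}
\newtheorem{theo}[prop]{\bfseries Theorem}
\newtheorem{lemm}[prop]{\bfseries Lemma}
\newtheorem{coro}[prop]{\bfseries Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{prop}{section}

\def\Ca{{\mathscr C}}
\def\A{{{\bf A}^1_k}}
\DeclareMathOperator{\res}{Res}

\begin{document}
\title{A residue proof of Zapponi's theorem on $1$-pointed \'etale covers of the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Consider a smooth projective curve $X$ of genus $g\geq1$ over an algebraically closed field of characteristic $p>0$, and a point $P\in X$. Zapponi~\cite{Zapponi} proved that $X\setminus P$ is a finite \'etale cover of the affine line exactly when some exact differential form has divisor $(2g-2)P$, and he determined the least degree of such a cover. Let $I$ be the image, under the Cartier operator $\Ca$, of the forms which are regular outside $P$ and have a pole of order at most $2g-1$ at $P$. The least degree is $np$, where $n$ is the smallest positive integer such that $I$ contains every regular form vanishing to order at least $n$ at $P$. This note gives a short proof of these results, for all $p$ and $g$, from the Riemann-Roch theorem, the residue theorem and the basic formulas for $\Ca$.

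The difficult point is to show that $I$ is the whole kernel of a certain linear form $\theta\mapsto\res_P(t\theta)$. In~\cite{Zapponi}, which contains the only earlier proof known to us, this is done by computing the codimension of $I$. That argument uses a family of vector bundles of rank $p-1$, an involution on divisors, two long exact cohomology sequences, Serre duality and the ad\`elic description of $H^1$. We replace all of this by two observations. First, the equation $\Ca(\eta)=\theta$ can be solved by hand if $\eta$ is allowed a pole of order $2g$, one more than we want. Second, if $x$ is a cover, the residue theorem applied to $x\eta$ says that the unwanted term vanishes exactly when $\res_P(t\theta)=0$.

Section 1 lists the classical facts we need. Section 2 treats existence; it is a condensed version of Zapponi's elementary argument. Section 3 contains the two observations and is the new part of the proof. The least degree is read off in section 4 as in~\cite{Zapponi}, to which the function $t$ and its linear form are also due. Section 5, which is not needed for the main theorem, recovers one more criterion of~\cite{Zapponi} by the same method and works out an example.

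\section{Notation and classical facts}

We write $k$ for the ground field, $K$ for the function field of the (connected) curve $X$, and $A$ for the ring of regular functions on the affine curve $U=X\setminus P$. The symbols $v$ and $\res$ denote the valuation and the residue at $P$, and leading terms refer to a fixed uniformizer $z\in K$ at $P$. The differential forms regular on $U$ make up an $A$-module $\Omega(U)$, which is generated by the forms $df$ with $f\in A$. For $n\in{\bf Z}$ we put
$$\Omega(nP)=\{\eta\in\Omega(U)\mid v(\eta)\geq n\}.$$

By a {\it cover} we mean a finite \'etale morphism $U\to\A$. A non-constant $x\in A$ defines a finite morphism of degree $-v(x)$, which is \'etale precisely when $dx$ has no zero on $U$. Since canonical divisors have degree $2g-2$, {\it the covers are the functions $x\in A$ with $v(dx)=2g-2$}.

We use three classical results (cf.~\cite[Ch.~II]{Serre_1} for the first two, and \cite{Cartier} or \cite[\S10]{Serre_2} for the third).

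\begin{itemize}
\item {\it Riemann-Roch.} An integer $j\geq1$ is a {\it gap} if no $y\in A$ has $v(y)=-j$. This happens if and only if some $\theta\in\Omega(U)$ has $v(\theta)=j-1$, so every gap is at most $2g-1$. Also, for $Q\in U$ and $m\geq1$, some function has a pole of exact order $m$ at $Q$ and no other pole on $U$.

\item {\it The residue theorem.} Every $\eta\in\Omega(U)$ satisfies $\res(\eta)=0$.

\item {\it The Cartier operator.} There is an additive operator $\Ca$ on meromorphic forms whose kernel is $dK$ and which satisfies $\Ca(f^p\eta)=f\Ca(\eta)$ and $\Ca(f^{p-1}df)=df$ for $f\in K$. At $P$, and likewise at every other point, it is given by
\begin{equation}\label{local}
\Ca\Bigl(\sum_ja_jz^j\,\frac{dz}z\Bigr)=\sum_ja_{pj}^{1/p}z^j\,\frac{dz}z.
\end{equation}
\end{itemize}

Applying \eqref{local} to a form $t^p\eta$, with $t\in K$, and comparing the terms $j=0$, we get the well-known identity
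\begin{equation}\label{adjoint}
\res(t^p\eta)=\res\bigl(t\,\Ca(\eta)\bigr)^p.
\end{equation}
Finally, set
$$I=\Ca\bigl(\Omega((1-2g)P)\bigr),\qquad e=\lfloor(1-2g)/p\rfloor.$$
The space $\Omega(eP)$ contains $I$, by \eqref{local}, and it contains all regular forms, because $e<0$. In~\cite{Zapponi}, $I$ is denoted by ${\rm Im}(\Ca_{(1-2g)P})$.

\section{Covers of the affine line. Existence}

Both proofs in this section lower the pole of a function by subtracting a $p$-th power, which leaves its differential unchanged. Together they give \cite[Theorem~2.4]{Zapponi}.

\begin{theo}[Zapponi]\label{existence}
Each of the following statements implies the other two:
\begin{enumerate}
\item A cover $U\to\A$ exists.
\item Some exact form has neither zeros nor poles on $U$.
\item The space $\Omega((2g-2)P)$ is non-zero and is killed by $\Ca$.
\end{enumerate}
\end{theo}

\begin{proof}
The forms with neither zeros nor poles on $U$ are the non-zero elements of $\Omega((2g-2)P)$. They all have divisor $(2g-2)P$, so they are proportional, and 2 is equivalent to 3. If $x$ is a cover then $dx$ satisfies 2.

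Conversely, let $dx$ satisfy 2, with $x\in K$. If $x$ has a pole at $Q\in U$, its order is a multiple $mp$ of $p$, since $dx$ is regular at $Q$. Take $s\in K$ whose only pole on $U$ is $Q$, of order $m$. For a suitable $c\in k$, replacing $x$ by $x-cs^p$ lowers the pole at $Q$ and leaves the other poles on $U$ as they were. After finitely many steps $x$ lies in $A$, and is then a cover.
\end{proof}

\begin{lemm}\label{shape}
Every cover can be written as
\begin{equation}\label{split}
x=t^p+u,\qquad t,u\in K,\quad v(u)=2g-1,
\end{equation}
and its degree is $np$, where $n=-v(t)\geq1$. If this degree is minimal then $n$ is a gap. In particular, the minimal degree is at most $(2g-1)p$.
\end{lemm}

\begin{proof}
Expand $x=\sum a_jz^j$. From $v(dx)=2g-2$ we get $a_{2g-1}\neq0$, and $ja_j=0$ for $j<2g-1$. Hence $\sum_{j<2g-1}a_jz^j$ is the $p$-th power of a Laurent polynomial $t$ in $z$, which gives \eqref{split}. As $x$ has a pole at $P$ and $u$ does not, $v(x)=pv(t)$. If $n$ is not a gap, some $s\in A$ has the same leading term as $t$, and $x-s^p$ is a cover of smaller degree.
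\end{proof}

\section{The image of the Cartier operator. One residue}

We first solve $\Ca(\eta)=\theta$ with a pole of order at most $2g$. This step does not require the existence of a cover.

\begin{lemm}\label{lift}
Every $\theta\in\Omega(eP)$ equals $\Ca(\eta)$ for some $\eta\in\Omega(-2gP)$.
\end{lemm}

\begin{proof}
Write $\theta=\sum h_i\,df_i$ with $h_i,f_i\in A$. Then $\eta=\sum h_i^pf_i^{p-1}df_i$ lies in $\Omega(U)$ and $\Ca(\eta)=\theta$. Suppose that $v(\eta)<-2g$, so that $\eta$ has leading term $az^{-j}dz/z$ with $j\geq2g$. Then $p\nmid j$, for otherwise \eqref{local} would give $v(\theta)=-j/p-1<e$. Since $j$ is not a gap, some $y\in A$ has leading term $(a/j)z^{-j}$. The form $\eta+dy\in\Omega(U)$ still maps to $\theta$ and has a smaller pole. Repeat until $v(\eta)\geq-2g$.
\end{proof}

A cover tells us whether the term of order $-2g$ is really present.

\begin{prop}\label{criterion}
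Let $x=t^p+u$ be a cover, written as in \eqref{split}. A form $\theta\in\Omega(eP)$ belongs to $I$ if and only if $\res(t\theta)=0$.
\end{prop}

\begin{proof}
Let $\eta$ be any element of $\Omega(-2gP)$ with $\Ca(\eta)=\theta$; there is at least one, by Lemma~\ref{lift}. Since $x\eta\in\Omega(U)$, the residue theorem and \eqref{adjoint} give
$$0=\res(x\eta)=\res(t\theta)^p+\res(u\eta).$$
Now $v(u\eta)=2g-1+v(\eta)\geq-1$, so $u\eta$ has residue zero exactly when it is regular at $P$. Therefore
$$\res(t\theta)=0\quad\Longleftrightarrow\quad\eta\in\Omega((1-2g)P).$$
As this holds for every such $\eta$, both implications follow.
\end{proof}

\begin{rema}
Lowering poles by adding exact forms is the classical reduction procedure of Hermite. The statement of Lemma~\ref{lift} was known through cohomology: see \cite[\S3]{Zapponi} and \cite[\S2]{Hippold}, and \cite{Tango} for an earlier result of the same kind. What matters here is that this lemma and one residue already determine $I$, so that its codimension need not be known in advance.
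\end{rema}

\section{Covers of the affine line. The least degree}

We can now prove the main result, \cite[Theorem~4.1]{Zapponi}.

\begin{theo}[Zapponi]\label{main}
Assume that a cover $U\to\A$ exists. The least degree of a cover is $np$, where $n$ is the smallest positive integer with $\Omega(nP)\subset I$.
\end{theo}

\begin{proof}
Take a cover $x=t^p+u$ of least degree $np$. By Lemma~\ref{shape}, $v(t)=-n$ and $n$ is a gap. We apply Proposition~\ref{criterion} twice. If $\theta\in\Omega(nP)$ then $t\theta$ is regular at $P$, so $\theta\in I$. On the other hand, since $n$ is a gap, some $\theta\in\Omega(U)$ has $v(\theta)=n-1$. For this form $t\theta$ has a simple pole at $P$, so $\theta\notin I$. Hence $\Omega(mP)\not\subset I$ for all $m<n$.
\end{proof}

The other degrees are then determined as well (cf.~\cite[Proposition~2.8]{Zapponi}).

\begin{coro}
With $n$ as in Theorem~\ref{main}, the degrees of the covers are $np$ and the integers $mp$ such that $m>n$ and $m$ is not a gap.
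\end{coro}

\begin{proof}
Let $x$ be a cover of degree $np$. The differentials of any two covers are proportional, so the covers are the functions $cx+s^p$ with $c\in k^*$ and $s\in A$. Since $n$ is a gap, $v(s)\neq-n$, and such a function has degree $p\max\{n,-v(s)\}$.
\end{proof}

\section{A complement and an example}

\subsection{Existence in terms of $I$}

The next statement is the part of \cite[Proposition~3.5]{Zapponi} not already contained in Theorem~\ref{existence}. There it is obtained by duality and serves to prove the theorem on the least degree. Here it comes afterwards.

\begin{prop}
A cover exists if and only if $I\neq\Omega(eP)$. In that case $I$ is a hyperplane of $\Omega(eP)$.
\end{prop}

\begin{proof}
If a cover exists, take one of least degree. By Proposition~\ref{criterion}, $I$ is the kernel of a linear form on $\Omega(eP)$, and the proof of Theorem~\ref{main} shows that this form is not zero.

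Conversely, let $\theta\in\Omega(eP)\setminus I$ and choose $\eta$ as in Lemma~\ref{lift}, so that $v(\eta)=-2g$. Then $p\nmid2g-1$, since otherwise \eqref{local} would give $v(\theta)=e-1$. Moreover, no $y\in A$ has $v(dy)=-2g$, since adding a multiple of $dy$ to $\eta$ would show that $\theta\in I$. As $d(y-t^p)=dy$, it follows that
\begin{equation}\label{never}
v(y-t^p)\neq1-2g\qquad\text{for all }y\in A,\ t\in K.
\end{equation}
The case $t=0$ says that $2g-1$ is a gap, so some $\omega\in\Omega(U)$ has $v(\omega)=2g-2$. Now let $t\in K$ be arbitrary. No integer $j\geq2g$ is a gap, so by cancelling leading terms one at a time we find $y\in A$ with $v(y-t^p)\geq1-2g$. The inequality is strict by \eqref{never}. Thus $(y-t^p)\omega$ is regular at $P$ and
$$\res\bigl(t\,\Ca(\omega)\bigr)^p=\res(t^p\omega)=\res(y\omega)=0.$$
This holds for all $t$, so $\Ca(\omega)=0$, and Theorem~\ref{existence} provides a cover.
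\end{proof}

\subsection{A curve of genus two}

Take $p=7$ and let $P$ be the point at infinity of the curve $w^2=r^5+r$, so that $v(r)=-2$ and $v(w)=-5$. Here $e=-1$, and $\Omega(eP)$ is spanned by $\omega=dr/w$ and $r\omega$, of valuations $2$ and $0$. The function $x=(3r^8+2r^4+2)w$ satisfies $dx=\omega$, so it is a cover. It has the form \eqref{split} with
$$t=\frac{3r^4}w,\qquad u=\frac{4r^{16}+2r^{12}+3r^8+2r^4}{w^7}.$$
From $t\omega=3r^3dr/(r^4+1)$ we find $\res(t\omega)=1$ and $\res(tr\omega)=0$, so Proposition~\ref{criterion} gives $I=k\,r\omega$. This line contains $\Omega(3P)=0$ but not $\Omega(2P)=k\omega$. The least degree is therefore $21$, in agreement with \cite[Example~5.12]{Zapponi}, and $x$ attains it.

\begin{thebibliography}{9}

\bibitem{Cartier} P. Cartier, {\it Une nouvelle op\'eration sur les formes diff\'erentielles}, C. R. Acad. Sci. Paris {\bf 244} (1957), 426--428.

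\bibitem{Hippold} M. Hippold, {\it The moduli space of twisted exact differential forms on curves in positive characteristic}, arXiv:2606.19241 (2026).

\bibitem{Serre_1} J.-P. Serre, {\it Groupes alg\'ebriques et corps de classes}, Hermann, Paris, 1959.

\bibitem{Serre_2} J.-P. Serre, {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'{\i}a algebraica, Mexico, 1958, 24--53.

\bibitem{Tango} H. Tango, {\it On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math. J. {\bf 48} (1972), 73--89.

\bibitem{Zapponi} L. Zapponi, {\it On the $1$-pointed curves arising as \'etale covers of the affine line in positive characteristic}, arXiv:math/0309386 (2003). Statement numbers refer to this version.

\end{thebibliography}

\end{document}
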